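\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript,booktabs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{{\EuScript C}}
\newcommand{\FF}{{\EuScript F}}
\newcommand{\GG}{{\EuScript G}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\pc}[2]{\mathbin{{}_{#1}{\circ}_{#2}}}
\newcommand{\pb}[2]{\mathbin{{}_{#1}{\scriptstyle\Box}_{#2}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\xr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\ax}[1]{\textup{\texttt{(#1)}}}

\title{A direct proof of coherence for categorified cyclic operads}
\author{Claude}
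\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper, we give a short, self-contained proof of the coherence
theorem of Curien and Obradovi\'c for categorified cyclic operads. We sort the
bracketings of an unrooted tree by the edge that is composed last. By induction,
each class behaves as a single object, and the axioms then say that the associators
between the classes form a cocycle. The proof needs no root, no rewriting, no
polytope and no earlier coherence theorem. It also corrects the original statement,
which can fail when a one-entry operation is used twice: the canonical diagrams
that commute by virtue of the axioms are exactly those whose two sides permute the
operations in the same way. For constant-free cyclic operads, these are all the
canonical diagrams.
\end{abstract}

\section*{Introduction}
The cyclic operads of Getzler and Kapranov \cite{gk} describe operations that are
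composed along unrooted trees. In \cite{co}, Curien and Obradovi\'c categorify this
notion: the operations with a given set of entries form a category, and
associativity and commutativity hold up to natural isomorphisms $\beta$ and
$\gamma$. Their main theorem derives the commutation of canonical diagrams from
strict equivariance and four conditions, namely an involution, a hexagon, a
pentagon and a decagon.

The proof in \cite{co} has several layers. A rewriting algorithm eliminates the
symmetries. The choice of a root then turns cyclic composites into operadic ones,
for which a second associator is constructed and the operadic coherence conditions
are verified. Finally, the inputs are ordered, so that the coherence theorem of
Do\v sen and Petri\'c for weak Cat-operads \cite{dp} can be applied. This last
theorem has since received shorter proofs from Curien and Laplante-Anfossi, who use
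the simple connectedness of the polytopes called operahedra \cite{cla1}, or
rewriting on these polytopes \cite{cla1,cla2}. To our knowledge, the simplest
route to the cyclic theorem has so far been one of these proofs, preceded by the
three reductions of \cite{co}.

In this paper, we work with unrooted trees throughout. A structural induction moves
any canonical diagram to the bracketings of one fixed tree. We then look only at
the \emph{top edge} of a bracketing, that is, at its outermost composition. By
induction on the tree, bracketings with the same top edge are canonically
identified. After this identification, all that remains of the associators is one
isomorphism $b_{xy}$ for each ordered pair of distinct edges. The hexagon becomes
the first of the equalities
\[ b_{yx}\circ b_{xy}=1,\qquad\qquad b_{xy}\circ b_{yz}=b_{xz}, \]
and the pentagon and the decagon both become the second. Since a tree with three
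edges is a path or a star, the second equality holds for any three edges, and
coherence follows.

One point of the statement needs care. In \cite[\S 2.2.3]{co}, any two parallel
arrow terms are asserted to have the same interpretation. Read literally, this is
false: the syntax can express an endomorphism that exchanges two copies of an
operation with a single entry, and this need not be the identity (Example
\ref{counter}). We prove the assertion as it stands whenever there are no such
copies, and in particular for all constant-free cyclic operads. In the remaining
case, we prove it for arrow terms with the same underlying permutation, and we show
that no other equality follows from the axioms.

Several ingredients are borrowed. The syntax, and its description by trees with
bracketings, come from \cite{co}. The condition on permutations is the familiar one
from Mac Lane's theorem for symmetric monoidal categories \cite{ml}. Decomposing a
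bracketing from its top edge is the recursion that underlies the constructs of
\cite{cio}, and triples of edges also govern the non-square $2$-faces of operahedra
in \cite{cla2}. Treating canonically isomorphic objects as one is the device of
cliques \cite{js}. The cocycle argument is an elementary form of the nerve argument
for fundamental groups (see \cite{bj}), and is close in spirit to Barkan's use of
partition complexes to bound the arity of coherence conditions \cite{ba}. No result
of these works is used in our proofs.

\paragraph{Layout.} Section \ref{s1} gives the definitions and states the theorem.
Section \ref{s2} contains the whole proof. Section \ref{s3} shows that the
statement cannot be strengthened.

\paragraph{Notation and conventions.} We write ${\bf Bij}$ for the category of
finite sets and bijections; the elements of any finite set may serve as names of
entries. Given $\CC:{\bf Bij}^{op}\to{\bf Cat}$ and $\sigma:Y\to X$, the functor
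$\CC(\sigma):\CC(X)\to\CC(Y)$ is written $(-)^\sigma$ and called a
\emph{renaming}. It is invertible, and $((-)^\sigma)^\tau=(-)^{\sigma\circ\tau}$.
Indices of isomorphisms are omitted when the source and the target determine them.

\section{Categorified cyclic operads}\label{s1}
This section sets out the notions of \cite[\S\S 2.1, 2.2]{co} that enter the
coherence theorem. As there, cyclic operads are entries-only, non-unital and
strictly equivariant.

\subsection{The definition}
In the axioms, $f\cdot_x g$ abbreviates $f\pc{x}{\ul x}g$, and $g\cdot_{\ul x}f$
abbreviates $g\pc{\ul x}{x}f$. In the labels of arrows, a dot stands for the
appropriate partial composition.

\begin{defn}\label{cat}
A \emph{categorified cyclic operad} consists of a functor
$\CC:{\bf Bij}^{op}\to{\bf Cat}$, bifunctors
\[ \pc xy:\CC(X)\times\CC(Y)\to
   \CC\bigl((X\setminus\{x\})\cup(Y\setminus\{y\})\bigr), \]
given for $x\in X$ and $y\in Y$ whenever the union is disjoint, and natural
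isomorphisms
\[ \beta_{f,g,h}:(f\cdot_x g)\cdot_y h\to f\cdot_x(g\cdot_y h),\qquad
   \gamma_{f,g}:f\pc xy g\to g\pc yx f. \]
The objects of $\CC(X)$ are \emph{operations}, with set of \emph{entries} $X$. In
$\beta_{f,g,h}$, the elements $\ul x$ and $y$ are two distinct entries of $g$. The
following conditions are imposed whenever their terms are defined.
\begin{itemize}
\item \ax{$\gamma$-involution} $\gamma_{g,f}\circ\gamma_{f,g}=1$.

\item \ax{$\beta\gamma$-hexagon} The following two composites, which start from
$(f\cdot_x g)\cdot_y h$, are equal:
\begin{align*}
&\xr{\beta} f\cdot_x(g\cdot_y h)
 \xr{\gamma}(g\cdot_y h)\cdot_{\ul x}f
 \xr{\gamma\cdot1}(h\cdot_{\ul y}g)\cdot_{\ul x}f
 \xr{\beta}h\cdot_{\ul y}(g\cdot_{\ul x}f),\\[1ex]
&\xr{\gamma\cdot1}(g\cdot_{\ul x}f)\cdot_y h
 \xr{\gamma}h\cdot_{\ul y}(g\cdot_{\ul x}f).
\end{align*}

\item \ax{$\beta$-pentagon} If $y$ is an entry of $g$ and $z$ is an entry of $h$,
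the following two composites, which start from $((f\cdot_x g)\cdot_y h)\cdot_z k$,
are equal:
\begin{align*}
&\xr{\beta}(f\cdot_x g)\cdot_y(h\cdot_z k)
 \xr{\beta}f\cdot_x(g\cdot_y(h\cdot_z k)),\\[1ex]
&\xr{\beta\cdot1}(f\cdot_x(g\cdot_y h))\cdot_z k
 \xr{\beta}f\cdot_x((g\cdot_y h)\cdot_z k)
 \xr{1\cdot\beta}f\cdot_x(g\cdot_y(h\cdot_z k)).
\end{align*}

\item \ax{$\beta\gamma$-decagon} If $y$ and $z$ are both entries of $g$, the
following two composites, which start from $((f\cdot_x g)\cdot_y h)\cdot_z k$, are
equal:
\begin{align*}
&\xr{\gamma\cdot1}(h\cdot_{\ul y}(f\cdot_x g))\cdot_z k
 \xr{\beta}h\cdot_{\ul y}((f\cdot_x g)\cdot_z k)
 \xr{\gamma}((f\cdot_x g)\cdot_z k)\cdot_y h\\
&\hspace{3cm}\xr{\beta\cdot1}(f\cdot_x(g\cdot_z k))\cdot_y h
 \xr{\beta}f\cdot_x((g\cdot_z k)\cdot_y h),\\[1ex]
&\xr{\beta\cdot1}(f\cdot_x(g\cdot_y h))\cdot_z k
 \xr{\beta}f\cdot_x((g\cdot_y h)\cdot_z k)
 \xr{1\cdot(\gamma\cdot1)}f\cdot_x((h\cdot_{\ul y}g)\cdot_z k)\\
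&\hspace{3cm}\xr{1\cdot\beta}f\cdot_x(h\cdot_{\ul y}(g\cdot_z k))
 \xr{1\cdot\gamma}f\cdot_x((g\cdot_z k)\cdot_y h).
\end{align*}

\item \emph{Equivariance.} Let bijections $\sigma_i$ rename the factors of a
composite, and let a prime denote the preimage of an entry. Let $\sigma$ be the
bijection \emph{induced} by the $\sigma_i$, i.e., the union of their restrictions
to the entries that survive in the composite. Then, for operations $f,g,h$ and
morphisms $\varphi,\psi$,
\begin{align*}
&\ax{EQ}&(f\pc xy g)^\sigma&=f^{\sigma_1}\pc{x'}{y'}g^{\sigma_2},&
&\ax{$\beta\sigma$}&(\beta_{f,g,h})^\sigma
  &=\beta_{f^{\sigma_1},g^{\sigma_2},h^{\sigma_3}},\\
&\ax{EQ-mor}&(\varphi\pc xy\psi)^\sigma
  &=\varphi^{\sigma_1}\pc{x'}{y'}\psi^{\sigma_2},&
&\ax{$\gamma\sigma$}&(\gamma_{f,g})^\sigma&=\gamma_{f^{\sigma_1},g^{\sigma_2}}.
\end{align*}
\end{itemize}
We call $\CC$ \emph{constant-free} if $\CC(X)$ is empty whenever $X$ has fewer than
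two elements.\hfill$\square$
\end{defn}

\subsection{Canonical diagrams and the coherence theorem}
From now on, $\CC$ is a fixed categorified cyclic operad, not assumed to be
constant-free.

\subsubsection{The syntax and its interpretation}
\emph{Object terms} are typed by finite sets. Each operation $a\in\CC(X)$ gives a
term $\ul a:X$, called a \emph{parameter}. From $U:X$ and $V:Y$ we form
$U\pb xy V$, under the same conditions and with the same type as for $\pc xy$. From
$U:X$ and $\sigma:Y\to X$ we form $U^\sigma:Y$.

The \emph{basic arrow terms} are the identities $1:U\to U$, the terms
\begin{gather*}
\beta:(U\pb x{\ul x}V)\pb y{\ul y}W\to U\pb x{\ul x}(V\pb y{\ul y}W),\qquad
\gamma:U\pb xy V\to V\pb yx U,\\
\varepsilon_1:\ul a^{\,\sigma}\to\ul{a^\sigma},\qquad
\varepsilon_2:U^{\it id}\to U,\qquad
\varepsilon_3:(U^\sigma)^\tau\to U^{\sigma\circ\tau},\\
\varepsilon_4:(U\pb xy V)^\sigma\to U^{\sigma_1}\pb{x'}{y'}V^{\sigma_2},
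\end{gather*}
with the side conditions of Definition \ref{cat}, and the reversed terms
$\beta^{-1}$ and $\varepsilon_i^{-1}$. \emph{Arrow terms} are generated from these
by $\Psi\circ\Phi$, $\Phi\pb xy\Psi$ and $\Phi^\sigma$, with the evident sources
and targets.

The \emph{interpretation} $\sem{-}$ in $\CC$ reads $\ul a$ as $a$, the symbol
$\pb xy$ as $\pc xy$, each $\varepsilon_i^{\pm1}$ as an identity, and every other
symbol as its namesake. A \emph{canonical diagram} is the interpretation of two
arrow terms with the same source and the same target.

\subsubsection{The coherence theorem}
Number the occurrences of parameters in each object term from left to right. An
arrow term $\Phi$ then has an \emph{underlying permutation} $\pi(\Phi)$, which
records where these occurrences go. For $\gamma$ it exchanges the two blocks, and
for all other basic terms it is the identity. Moreover, $\pi$ turns $\circ$ into
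composition and $\pb xy$ into juxtaposition, and $\pi(\Phi^\sigma)=\pi(\Phi)$.

An object term \emph{repeats a constant} if it contains two distinct occurrences of
parameters $\ul a$ and $\ul b$, such that $a$ has exactly one entry and $b$ is a
renaming of $a$.

\begin{thm}[Coherence Theorem]\label{main}
Let $\Phi,\Psi:U\to V$ be arrow terms, where $U$ and $V$ have an arbitrary type
$X$.
\begin{itemize}
\item[1.] If $\pi(\Phi)=\pi(\Psi)$, then $\sem\Phi=\sem\Psi$ in $\CC(X)$.
\item[2.] If $U$ does not repeat a constant, then $\pi(\Phi)=\pi(\Psi)$.
\end{itemize}
In particular, if $\CC$ is constant-free, every canonical diagram commutes.
\end{thm}

\section{Coherence by cutting edges}\label{s2}
This section proves Theorem \ref{main}. We attach a groupoid $\GG(T)$ to every tree
$T$ (\S\ref{trees}), move canonical diagrams into these groupoids (\S\ref{names}),
and show that all diagrams commute there (\S\ref{core}).

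\subsection{Unrooted trees and their bracketings}\label{trees}
A \emph{tree} $T$ has a finite non-empty set of vertices $v$, pairwise disjoint
finite sets $H_v$ of \emph{half-edges}, \emph{decorations} $a_v\in\CC(H_v)$, and a
set of pairwise disjoint two-element sets of half-edges, called \emph{edges}. The
resulting graph must be connected, with no loops, multiple edges or cycles. The
half-edges that belong to no edge form the set $L(T)$ of \emph{legs}. An
\emph{isomorphism} $m:T\to T'$ consists of bijections on vertices and on half-edges
that carry each $H_v$ onto $H'_{m(v)}$ and the edges onto the edges, and that
satisfy $a_v=(a'_{m(v)})^{m|_{H_v}}$.

\emph{Cutting} $n$ edges, so that their half-edges become legs, leaves $n+1$ trees,
the \emph{pieces}. When a single edge $\{x,y\}$ is cut, $T_x$ and $T_y$ denote the
pieces that contain $x$ and $y$.

The \emph{bracketings} of $T$ are the object terms of type $L(T)$ defined as
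follows:
\begin{itemize}
\item[$\diamond$] if $T$ has a single vertex $v$, its only bracketing is
$\ul{a_v}$;
\item[$\diamond$] otherwise, they are the terms $U\pb xy V$, where $\{x,y\}$ is an
edge, taken in either order, and $U$ and $V$ are bracketings of $T_x$ and $T_y$. We
call $\{x,y\}$ the \emph{top edge} of this bracketing.
\end{itemize}
By induction, every tree has a bracketing, and every edge is the top edge of one.

An arrow term is \emph{plain} if it is built from $1$, $\beta$, $\beta^{-1}$ and
$\gamma$ by means of $\circ$ and $\pb xy$. If the source of a plain term is a
bracketing of $T$, then so is its target. Let $\GG(T)$ be the category whose objects
are the bracketings of $T$ and whose morphisms $U\to V$ are the interpretations of
the plain terms $U\to V$. It is a groupoid, by \ax{$\gamma$-involution}.

\subsection{The first step: fixing the names}\label{names}
An object term $W:X$ determines a tree $|W|$ and a bijection
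$\lambda_W:L(|W|)\to X$. The vertices of $|W|$ are the occurrences of parameters in
$W$. An occurrence $v$ of $\ul a:Y$ has $H_v=\{v\}\times Y$, and is decorated by
$a$ renamed along the projection $H_v\to Y$. The edges and $\lambda_W$ are defined
recursively:
\begin{itemize}
\item[$\diamond$] for $W=\ul a$, there is no edge, and $\lambda_W$ is the
projection;
\item[$\diamond$] for $W=U\pb xy V$, we join $|U|$ and $|V|$ by the new edge
$\{\lambda_U^{-1}(x),\lambda_V^{-1}(y)\}$, and $\lambda_W$ agrees with $\lambda_U$
and $\lambda_V$ on the remaining legs;
\item[$\diamond$] for $W=U^\sigma$, we put $|W|=|U|$ and
$\lambda_W=\sigma^{-1}\circ\lambda_U$.
\end{itemize}

An arrow term $\Phi:U\to V$ determines an isomorphism $|\Phi|:|U|\to|V|$, which
acts as $\pi(\Phi)$ on vertices and satisfies
\begin{equation}\label{legs}
\lambda_V\circ|\Phi|=\lambda_U\quad\text{on legs.}
\end{equation}
For $\varepsilon_1:\ul a^{\,\sigma}\to\ul{a^\sigma}$, it is
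$(v,x)\mapsto(v,\sigma^{-1}(x))$, and for $\varepsilon_1^{-1}$ it is the inverse of
this map. For every other basic term, the source and the target are assembled from
the same subterms, and $|\Phi|$ identifies the two copies of the tree of each
subterm. The clauses above give the same new edges and the same labels of legs on
both sides; for $\varepsilon_4$, this is because $\sigma_1(x')=x$, $\sigma_2(y')=y$
and $\sigma$ is induced by $\sigma_1$ and $\sigma_2$. Finally, we put
\[ |\Psi\circ\Phi|=|\Psi|\circ|\Phi|,\qquad |\Phi\pb xy\Psi|=|\Phi|\cup|\Psi|,
   \qquad |\Phi^\sigma|=|\Phi|. \]
The second map preserves the new edge by \eqref{legs}, and all three inherit
\eqref{legs}.

An isomorphism $m:T\to|W|$ turns $W$ into a bracketing $W_m$ of $T$: we erase the
exponents and take all names from $T$. Formally,
\[ (\ul a)_m=\ul{a_v},\qquad (U^\sigma)_m=U_m,\qquad
   (U\pb xy V)_m=U_{m_1}\pb pq V_{m_2}. \]
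In the first clause, $v$ is the vertex of $T$. In the last one, $\{p,q\}$ is the
edge that $m$ sends to the new edge, and $m_1:T_p\to|U|$ and $m_2:T_q\to|V|$ are
the restrictions of $m$. We write $\lambda_Wm:L(T)\to X$ for the composite of
$\lambda_W$ with the action of $m$ on legs.

\begin{lem}\label{transport}
Let $U$ be an object term and let $m:T\to|U|$ be an isomorphism.
\begin{itemize}
\item[1.] We have $\sem U^{\lambda_Um}=\sem{U_m}$.
\item[2.] If $\Phi:U\to V$ is an arrow term and $n=|\Phi|\circ m$, then
$\sem\Phi^{\lambda_Um}$ is a morphism $U_m\to V_n$ of $\GG(T)$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim is proved by induction on $U$. For a parameter, it says that $m$
respects decorations. For $U=U_1\pb xy U_2$, it follows from \ax{EQ} with
$\sigma_i=\lambda_{U_i}m_i$, since these bijections induce $\lambda_Um$. For
$U=W^\sigma$, the exponent cancels:
\begin{equation}\label{cancel}
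((-)^\sigma)^{\lambda_Um}=(-)^{\sigma\circ\sigma^{-1}\circ\lambda_Wm}
=(-)^{\lambda_Wm}.
\end{equation}
The second claim is proved by induction on $\Phi$. Put $\rho=\lambda_Um$, so that
also $\rho=\lambda_Vn$, by \eqref{legs}.
\begin{itemize}
\item If $\Phi$ is $1$ or $\varepsilon_i^{\pm1}$, then $U_m=V_n$, and
$\sem\Phi^\rho$ is the identity of $\sem{U_m}$.
\item If $\Phi$ is the associator on $W_1,W_2,W_3$, then $m$ and $n$ restrict to
the same isomorphisms $m_i:T_i\to|W_i|$ on three pieces of $T$. By the first claim
and \ax{$\beta\sigma$}, with $\sigma_i=\lambda_{W_i}m_i$, the morphism
$\sem\Phi^\rho$ interprets the associator $U_m\to V_n$ on the bracketings
$(W_i)_{m_i}$. Taking inverses gives the case of $\beta^{-1}$. The case of $\gamma$
is the same, with two pieces and \ax{$\gamma\sigma$}.
\item If $\Phi=\Phi_1\pb xy\Phi_2$, where $\Phi_i$ has source $U_i$, then
\ax{EQ-mor} gives
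$\sem\Phi^\rho=\sem{\Phi_1}^{\lambda_{U_1}m_1}\pc pq
\sem{\Phi_2}^{\lambda_{U_2}m_2}$, and the induction hypothesis applies to both
factors.
\item If $\Phi=\Phi_2\circ\Phi_1$, then
$\sem\Phi^\rho=\sem{\Phi_2}^\rho\circ\sem{\Phi_1}^\rho$. We apply the induction
hypothesis to $\Phi_1$ with $m$ and to $\Phi_2$ with $|\Phi_1|\circ m$. By
\eqref{legs}, the exponent is $\rho$ both times.
\item If $\Phi=\Psi^\sigma$, then \eqref{cancel} reduces the claim to the one for
$\Psi$.\qedhere
\end{itemize}
\end{proof}

\subsection{The second step: comparing top edges}\label{core}
The four remaining axioms are used in the following proposition, once each.

\begin{prop}\label{thin}
For any two bracketings $U$ and $V$ of a tree $T$, there is exactly one morphism
$U\to V$ in $\GG(T)$.
\end{prop}
\begin{proof}
We use induction on the number of edges. If there is none, there is one bracketing,
and the plain terms out of it are composites of identities. So suppose that $T$ has
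an edge, and that the claim holds for all trees with fewer edges.

\medskip\noindent\emph{One edge.} Call a morphism of $\GG(T)$ \emph{inner} if it
has one of the forms
\[ \varphi\pc xy\psi\qquad\text{or}\qquad\gamma\circ(\varphi\pc xy\psi), \]
where $\{x,y\}$ is an edge, $\varphi$ is in $\GG(T_x)$ and $\psi$ is in $\GG(T_y)$.
Inner morphisms preserve the top edge and include the identities. They are closed
under composition, by bifunctoriality, the naturality of $\gamma$ and
\ax{$\gamma$-involution}. Between two bracketings with the same top edge there is
exactly one inner morphism: the order of their two halves dictates the form, and
$\varphi$ and $\psi$ exist and are unique by the induction hypothesis.

For each edge $e$, choose a bracketing $B_e$ with top edge $e$. Given a morphism
$\varphi:U\to V$, where $U$ and $V$ have top edges $d$ and $e$, let
\[ \overline\varphi\;=\;\bigl(B_d\xr{\text{inner}}U\xr{\varphi}V
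   \xr{\text{inner}}B_e\bigr). \]
By the uniqueness of inner morphisms, $\varphi\mapsto\overline\varphi$ preserves
composition and sends inner morphisms to identities. For fixed $U$ and $V$, it is a
bijection from the morphisms $U\to V$ to the morphisms $B_d\to B_e$.

\medskip\noindent\emph{Two edges.} Let $\{x,\ul x\}$ and $\{y,\ul y\}$ be distinct
edges, which we call $x$ and $y$ for short. Cutting them leaves three pieces
$P,Q,R$ in a row, with $x$ between $P$ and $Q$ and $y$ between $Q$ and $R$. Name
the half-edges so that $\ul x$ and $y$ lie in $Q$. The associators that lead from
top edge $y$ to top edge $x$ are precisely the morphisms
\[ \beta_{F,G,H}:(F\pb x{\ul x}G)\pb y{\ul y}H\to
   F\pb x{\ul x}(G\pb y{\ul y}H), \]
where $F,G,H$ are bracketings of $P,Q,R$. For another such triple $F',G',H'$, the
induction hypothesis provides morphisms $\varphi:F\to F'$, $\psi:G\to G'$ and
$\chi:H\to H'$, and naturality gives
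\[ \beta_{F',G',H'}\circ\bigl((\varphi\cdot_x\psi)\cdot_y\chi\bigr)
  =\bigl(\varphi\cdot_x(\psi\cdot_y\chi)\bigr)\circ\beta_{F,G,H}. \]
The two morphisms in parentheses are inner. Hence $\overline{\beta_{F,G,H}}$
depends only on the ordered pair of edges, and we denote it by
\[ b_{xy}:B_y\to B_x. \]
Now substitute $F,G,H$ for $f,g,h$ in \ax{$\beta\gamma$-hexagon}. This gives an
equality in $\GG(T)$, to which we apply $\varphi\mapsto\overline\varphi$. In the
diagrams of Definition \ref{cat}, every arrow is inner unless its label is a bare
$\beta$. What remains of the hexagon is therefore
\begin{equation}\label{two}
b_{yx}\circ b_{xy}=1.
\end{equation}

\noindent\emph{Three edges.} Cutting three distinct edges leaves four pieces, which
these edges join into a path or into a star. Choose a bracketing of each piece.
With the edges suitably named $x,y,z$, these bracketings can be substituted for
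$f,g,h,k$ in \ax{$\beta$-pentagon} in the case of a path, and in
\ax{$\beta\gamma$-decagon}, with $g$ at the centre, in the case of a star. In both
axioms, the first composite has two bare $\beta$'s, which move the top edge from
$z$ to $y$ and from $y$ to $x$. The second composite has one, which moves it from
$z$ to $x$. So both axioms give
\begin{equation}\label{three}
b_{xy}\circ b_{yz}=b_{xz}.
\end{equation}
By \eqref{two}, this is equivalent to $b_{xy}\circ b_{yz}\circ b_{zx}=1$, a
condition that is invariant under rotating and reversing $(x,y,z)$. Thus
\eqref{three} holds for every ordering of the three edges. If we put $b_{xx}=1$,
then by \eqref{two} it also holds when some of the edges coincide.

\medskip\noindent\emph{Conclusion.} A plain term is a $\circ$-composite of terms of
the forms $1$, $\gamma$, $\Phi\pb xy\Psi$ and $\beta^{\pm1}$, and the first three
forms are interpreted by inner morphisms. By \eqref{two} and \eqref{three}, every
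morphism $\varphi:U\to V$ therefore satisfies $\overline\varphi=b_{ed}$, where $d$
and $e$ are the top edges of $U$ and $V$. As $\varphi\mapsto\overline\varphi$ is a
bijection onto the morphisms $B_d\to B_e$, there is exactly one such $\varphi$.
\end{proof}

\subsection{The proof of the coherence theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $T=|U|$ and $\alpha=|\Psi|^{-1}\circ|\Phi|$. By \eqref{legs}, the automorphism
$\alpha$ of $T$ fixes every leg.

1. If $\pi(\Phi)=\pi(\Psi)$, then $\alpha$ fixes every vertex. Two vertices are
joined by at most one edge, so $\alpha$ also fixes the two halves of every edge.
Hence $|\Phi|=|\Psi|$. By Lemma \ref{transport}, with $m$ the identity of $T$, the
morphisms $\sem\Phi^{\lambda_U}$ and $\sem\Psi^{\lambda_U}$ are parallel in
$\GG(T)$. They are equal by Proposition \ref{thin}. Since renaming is invertible,
$\sem\Phi=\sem\Psi$.

2. We must show that $\alpha$ fixes every vertex, and we may assume that there are
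at least two. Let $v$ be an end vertex, i.e., a vertex with exactly one neighbour.
If $v$ carries a leg, it is fixed. Otherwise, $a_v$ has exactly one entry and
$a_{\alpha(v)}$ is a renaming of it, so $\alpha(v)=v$ because $U$ does not repeat a
constant. Every vertex lies on the unique path between some two end vertices, and
is therefore fixed as well.
\end{proof}

\section{Repeated constants}\label{s3}
In this section, we show that the condition on permutations in Theorem \ref{main}
is necessary.

For every $X$, let $\FF(X)$ be a copy of the category of (hereditarily) finite
sets, and let all renamings be the identifications between these copies. Take the
cartesian product for every $\pc xy$, and its usual associativity and symmetry
bijections for $\beta$ and $\gamma$. Then $\FF$ is a categorified cyclic operad:
equivariance is trivial, and the two sides of each remaining axiom rearrange tuples
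in the same way.

\begin{example}\label{counter}
Let $X$ be any finite set, and let $x,\ul x,y,\ul y$ be distinct elements outside
$X$. Let $a\in\FF(\{\ul x\})$, $b\in\FF(\{\ul y\})$ and $c\in\FF(X\cup\{x,y\})$ all
be the set $\{0,1\}$. Consider the arrow term
\[ U=(\ul c\pb x{\ul x}\ul a)\pb y{\ul y}\ul b
 \xr{\gamma\cdot 1}(\ul a\pb{\ul x}x\ul c)\pb y{\ul y}\ul b
 \xr{\beta}\ul a\pb{\ul x}x(\ul c\pb y{\ul y}\ul b)
 \xr{\gamma}(\ul c\pb y{\ul y}\ul b)\pb x{\ul x}\ul a. \]
One instance of $\varepsilon_2^{-1}$ and two of $\varepsilon_4$ lead from its
target to
\[ (\ul c^{\,\sigma}\pb x{\ul x}\ul b^{\,\tau})\pb y{\ul y}\ul a^{\,\tau^{-1}}, \]
where $\sigma$ exchanges $x$ and $y$, and $\tau:\{\ul x\}\to\{\ul y\}$. Since
$c^\sigma=c$, $b^\tau=a$ and $a^{\tau^{-1}}=b$, three instances of $\varepsilon_1$
lead back to $U$. The resulting arrow term $\Phi:U\to U$ is interpreted as
$((i,j),k)\mapsto((i,k),j)$, so that $\sem\Phi\neq\sem{1_U}$.\hfill$\square$
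\end{example}

The step of \cite{co} affected by this example is the assertion, at the end of
\S 2.3 there, that the first reduction keeps parallel arrow terms parallel. Once
the $\varepsilon_i$ are removed, $\Phi$ is no longer an endomorphism.

More generally, $\FF$ detects the underlying permutation. The componentwise product
$\CC\times\FF$ is a categorified cyclic operad, and $a\mapsto(a,\{0,1\})$ commutes
with renamings. Applied to all parameters, this assignment turns an arrow term
$\Phi$ over $\CC$ into an arrow term $\Phi^+$ of the same shape over
$\CC\times\FF$.

\begin{prop}
For arrow terms $\Phi,\Psi:U\to V$ over $\CC$, the equality
$\sem{\Phi^+}=\sem{\Psi^+}$ holds if and only if $\pi(\Phi)=\pi(\Psi)$.
\end{prop}
\begin{proof}
The condition is sufficient by Theorem \ref{main}. By induction on $\Phi$, the
second component of $\sem{\Phi^+}$ is the map between two bracketed powers of
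$\{0,1\}$ that permutes the coordinates according to $\pi(\Phi)$. This map
determines $\pi(\Phi)$, so the condition is necessary.
\end{proof}

\section*{Conclusion and further study}
The proof accounts for the list of axioms found in \cite{co}: there is one for each
shape of tree with one, two or three edges.
\begin{center}
\begin{tabular}{lll}
\toprule
\textsc{Tree}&\textsc{Axiom}&\textsc{Role in Proposition \ref{thin}}\\
\midrule
one edge&\ax{$\gamma$-involution}&inner morphisms compose\\
two edges&\ax{$\beta\gamma$-hexagon}&$b_{yx}\circ b_{xy}=1$\\
path with three edges&\ax{$\beta$-pentagon}&$b_{xy}\circ b_{yz}=b_{xz}$\\
star with three edges&\ax{$\beta\gamma$-decagon}&$b_{xy}\circ b_{yz}=b_{xz}$\\
\bottomrule
\end{tabular}
\end{center}
We have not treated the variants with relaxed equivariance or with units of
\cite[Section 3]{co}. It would be natural to try the same method on modular
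operads, whose categorification is proposed in \cite{co}. There, it suggests
looking for one axiom for each connected graph with one, two or three edges.

\end{document}
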